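# Sampling Bounds for Curve Reconstruction by Shortest Tours

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the shortest traveling salesman tour through a $\rho$-reach-sample of a closed curve in $\mathbb R^d$ follows the curve whenever $\rho\le\sqrt3/2\approx0.866$, and that it is then the unique optimum of the subtour linear program. This includes all $\epsilon$-samples with $\epsilon\le0.464$, where the earlier guarantee was $\epsilon<0.1$ in the plane. The bound on $\rho$ is within three percent of optimal: the shortest tour can be wrong for every $\rho>3/\sqrt[3]4-1\approx0.890$, and for $\epsilon=0.535$. For the greedy tour we determine the threshold exactly. It is $\rho=1$.

## 1 Introduction

Let $S$ be a finite set of points on an unknown closed curve $C$. The task in *curve reconstruction* is to recover from $S$ the polygon $P$ that visits the points in their order along $C$. A natural candidate is the shortest tour through $S$. This paper asks how dense $S$ must be for that candidate to be correct.

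The usual measure of density is the $\epsilon$-sampling condition of Amenta, Bern and Eppstein [2], which compares the spacing of the points with the distance to the medial axis. Their algorithm is correct in the plane for $\epsilon<0.252$. Dey and Kumar [4] reached $\epsilon<1/3$ in all dimensions. Ohrhallinger, Mitchell and Wimmer [10] introduced a related parameter $\rho$ and handled $\rho<0.9$ and $\epsilon<0.47$ in the plane. Bjerkevik [3] showed that $\epsilon=0.66$ suffices in all dimensions and that no algorithm works for $\epsilon=0.72$. All these algorithms select edges by local geometric tests; see [11] for a survey.

Much less is known about shortest tours. Giesen [6] proved that they reconstruct a large class of curves, including curves with corners, from sufficiently dense samples. Althaus and Mehlhorn [1] extended this to non-uniform samples of planar curves, and showed that the tour is then found by solving the subtour linear program. For smooth curves their guarantee holds for $\epsilon<0.1$. Tours are still used for reconstruction [9], but we know of no improvement of this constant. We also know of no obstruction beyond those that apply to every algorithm. In particular, these results leave open whether the shortest tour tolerates samples as sparse as the local algorithms do.

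### 1.1 Our contributions

Let $\rho^*$ and $\epsilon^*$ be the suprema of the parameters for which $P$ is always the shortest tour. In every dimension $d\ge2$, we prove
$$0.866<\tfrac{\sqrt3}2\le\rho^*\le\tfrac3{\sqrt[3]4}-1<0.890,\qquad 0.464<2\sqrt3-3\le\epsilon^*\le0.535 .$$
The lower bounds also hold for the subtour linear program. The upper bounds are below $0.9$ and $0.66$, so they answer the question above: the shortest tour needs strictly denser samples than the local algorithms. We do not determine $\rho^*$ or $\epsilon^*$ exactly, and unlike [1, 6] we do not treat corners.

We also show that the greedy tour heuristic is always correct if and only if $\rho\le1$. For connected curves, this improves the bound $\rho<0.9$ of [10] and extends it to all dimensions. The closest earlier result for $\rho<1$ is that of Marin, Ohrhallinger and Wimmer [8], who construct a supergraph of $P$ when adjacent edges differ in length by a factor less than $2$.

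Like Althaus and Mehlhorn, we certify optimality by vertex potentials in the manner of Held and Karp [7]. The new ingredient is the construction of the potential. Our geometric estimates use Bjerkevik's technique of following the closest point map along segments and bisectors [3].

Section 2 fixes notation. Section 3 contains the positive result, Section 4 the counterexamples, and Section 5 the analysis of the greedy tour.

## 2 Definitions and notation

Throughout, $C\subset\mathbb R^d$ is a $C^1$ embedded circle, $d\ge2$, and $S\subset C$ is a set of $n\ge3$ *samples*. We write $|xy|$ for Euclidean distance and $B(x,r)$ for an open ball. We put $c=\sqrt3/2$.

Given an orientation of $C$, we write $[p,q]$ and $(p,q)$ for the closed and open arcs from $p$ to $q$. All statements apply to both orientations. For distinct samples, $a\to b$ means that $(a,b)$ contains no sample. These pairs are the *edges*, and they form the cycle $P$.

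The *medial axis* $M$ consists of the points with more than one closest point on $C$. For $w\notin M$, let $\operatorname{cl}(w)$ be the closest point. The map $\operatorname{cl}$ is continuous [3, Lemma 2]. The *local feature size* $f(p)=\operatorname{dist}(p,M)$ is $1$-Lipschitz, and $\operatorname{reach}[a,b]$ is its minimum on $[a,b]$.

- $S$ is an *$\epsilon$-sample* if $\operatorname{dist}(p,S)<\epsilon f(p)$ for all $p\in C$.
- $S$ is a *$\rho$-reach-sample* if $\operatorname{dist}(p,S)<\rho\operatorname{reach}[a,b]$ whenever $a\to b$ and $p\in[a,b]$.

The *subtour linear program* has a variable $\xi_{uv}\ge0$ for each pair of samples. It minimizes $\sum|uv|\,\xi_{uv}$ subject to
$$\sum_{v\ne u}\xi_{uv}=2\quad(u\in S),\qquad\sum_{\{u,v\}\subset A}\xi_{uv}\le|A|-1\quad(\emptyset\ne A\subsetneq S).$$
The indicator vector of every tour is feasible.

## 3 Proof that shortest tours are correct for $\rho=\sqrt3/2$

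**Theorem 1.** *Let $S$ be a $\frac{\sqrt3}2$-reach-sample or a $(2\sqrt3-3)$-sample of $C$. Then $P$ is the unique optimum of the subtour linear program. In particular, $P$ is the unique shortest tour through $S$.*

Replacing each length $|uv|$ by $|uv|-\nu(u)-\nu(v)$ changes the objective by a constant. We look for a function $\nu$ that makes $P$ optimal for the same reason as a minimum spanning tree.

In Section 3.1 we attach a *wall* to each edge. Section 3.2 bounds how large $\nu$ must be at the end of an edge when the ball $B(v,\nu(v))$ around another sample crosses its wall. Section 3.3 builds $\nu$, and Section 3.4 deduces the theorem.

### 3.1 Segments, arcs and walls

Call a segment *clear* if it avoids $M$. Part (ii) below is [3, Lemma 3].

**Lemma 2.**

1. *Along a clear segment, $\operatorname{cl}$ moves monotonically through an arc, possibly a single point. We say that the segment* sweeps *this arc and its subsets.*
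2. *If a clear segment from $w$ to $v\in C$ sweeps $x\ne v$, then $|wx|<|wv|$.*
3. *If $v\in C$ and $0<R\le f(v)$, then $C\cap B(v,R)$ is an open arc. The segment from $v$ to a point of this arc sweeps the subarc between them.*

*Proof.* (i) The points having a given $p\in C$ as a closest point form a convex set. So the continuous path traced by $\operatorname{cl}$ never returns to a point it has left.

(ii) If $x=\operatorname{cl}(i)$ with $i$ on the segment, then $|wx|\le|wi|+|ix|<|wi|+|iv|=|wv|$.

(iii) By (ii), the arc swept by a segment from $v$ to $x\in C\cap B(v,R)$ stays within distance $|vx|$ of $v$. Hence the intersection is connected. It is not all of $C$, since a ball does not retract onto a circle. ∎

We will also use that if a solid triangle avoids $M$, then $\operatorname{cl}$ maps its boundary to a contractible loop. The first part of the next lemma appears for planar curves in [10].

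**Lemma 3.**

1. *For $\epsilon\le\frac12$, every $\epsilon$-sample is an $\frac\epsilon{1-\epsilon}$-reach-sample.*
2. *Let $S$ be a $\rho$-reach-sample with $\rho\le1$, and let $a\to b$. Then $|ab|<2\rho\operatorname{reach}[a,b]$, and the segment $ab$ is clear and sweeps $[a,b]$.*

*Proof.* In both cases $\operatorname{dist}(p,S)<f(p)$ on $C$. Given $a\to b$, choose $m\in(a,b)$ with $|ma|=|mb|=:s$. The segment from $m$ to a nearest sample is clear and sweeps $a$ or $b$. By Lemma 2(ii), $s=\operatorname{dist}(m,S)<f(m)$.

By the same lemma, $ma$ does not sweep $b$, so it sweeps $[a,m]$. Likewise $mb$ sweeps $[m,b]$. The triangle $amb$ avoids $M$, so $ab$ sweeps $[a,b]$. Since $|ab|\le2s$, (ii) follows.

Applying Lemma 2(ii) from both ends of $ma$ and $mb$ gives $|pm|\le s$ and $\operatorname{dist}(p,S)\le s$ for $p\in[a,b]$. For an $\epsilon$-sample, $f(p)\ge f(m)-s>s(1-\epsilon)/\epsilon$. This proves (i). ∎

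For $\epsilon=2\sqrt3-3$ we have $\epsilon/(1-\epsilon)=c$. **For the rest of Section 3 we therefore assume that $S$ is a $c$-reach-sample.**

For distinct $a,b\in C$, let $H(a,b)$ be their bisecting hyperplane. The *wall* of the arc $[a,b]$ is
$$W(a,b)=\{w\in H(a,b)\setminus M:\operatorname{cl}(w)\in(a,b)\}.$$
We say that $w\in W(a,b)$ *reaches $v\in C$ through $b$* if the segment $wv$ is clear and sweeps $b$. The argument for (ii) below comes from [3, Lemma 6].

**Lemma 4.**

1. *A clear segment that sweeps $[a,b]$ meets $W(a,b)$.*
2. *If a convex set avoids $M$ and meets $W(a,b)$, then its whole intersection with $H(a,b)$ lies in $W(a,b)$.*
3. *A clear segment from $w\in W(a,b)$ to $v\in C$ does not sweep both $a$ and $b$. If $v\notin(a,b)$, then $v$ is strictly closer to one of them, and that one is swept.*
4. *Suppose $w$ reaches $v$ through $b$, and $x\in[b,v]$ satisfies $f(x)>|wv|$. Then $w$ reaches $x$ through $b$.*

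*Proof.* A point with $\operatorname{cl}=a$ lies strictly on the side of $H(a,b)$ containing $a$, and similarly for $b$. This gives (i) and (iii). It also shows that $\operatorname{cl}$ omits $a$ and $b$ on $H(a,b)$, so (ii) follows by connectedness.

For (iv), take $i$ on $wv$ with $\operatorname{cl}(i)=x$. Both $|wx|$ and $|ix|$ are at most $|wv|$, so the triangle $wix$ avoids $M$. As $\operatorname{cl}$ is constant on $ix$, the segments $wx$ and $wi$ sweep the same arc. ∎

### 3.2 Restrictions on balls that cross a wall

**Lemma 5.** *Suppose $w\in W(a,b)$ reaches $v$ through $b$, and $|wv|<R\le f(v)$. Then*
$$\arcsin\frac{|ab|}{2R}+2\arcsin\frac{|bv|}{2R}\le\arcsin\frac{|wv|}R .$$
*If $v\ne b$, the angle between $b-a$ and $v-b$ is at most $\arcsin(|av|/2R)$.*

*Proof.* Scale so that $R=1$. Put $H=H(a,b)$, $k=|ab|/2$, $h=\operatorname{dist}(v,H)\le|wv|$ and $q=\sqrt{1-h^2}$. Let $Y$ be the distance between the orthogonal projections of $b$ and $v$ to $H$.

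The disc $H\cap B(v,1)$ has radius $q$. By Lemma 4(ii) and (iii), each of its points $w'$ reaches $v$ through $b$, so $|w'b|\le|w'v|<1$. Taking the supremum over $w'$ gives
$$k^2+(Y+q)^2\le1=h^2+q^2.\tag{1}$$
Thus $k\le h$. Write $k=\sin\theta$ and $h=\sin\alpha$. Then (1) says that $Y\le\cos\theta-\cos\alpha$, so
$$|bv|^2=(h-k)^2+Y^2\le4\sin^2\tfrac{\alpha-\theta}2 .$$
This proves the first claim.

The angle in the second claim is at most $90^\circ$, since $h\ge k$, and its sine is $Y/|bv|$. By (1), $h^2-k^2-Y^2\ge2qY$. Hence
$$|av|^2|bv|^2=(h^2-k^2-Y^2)^2+4h^2Y^2\ge4Y^2,$$
as required. ∎

**Corollary 6.** *Let $v\in C$ and $0<R\le f(v)$.*

1. *If $|wv|<R$ and $p=\operatorname{cl}(w)$, then $2\arcsin(|pv|/2R)\le\arcsin(|wv|/R)$. In particular, $\operatorname{cl}$ maps $B(v,cR)$ into $B(v,R)$.*
2. *Let $x,y,v$ be distinct points in this order on the arc $C\cap B(v,R)$. The angle between $y-x$ and $v-y$ is at most $\arcsin(|xv|/2R)<30^\circ$. The same bound holds for the angle between $v-x$ and the tangent line at $x$.*

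*Proof.* (i) We may assume $p\ne v$. For $x$ in the interior of the arc swept by $wv$, this segment meets $W(p,x)$. Apply Lemma 5 there and let $x$ tend to $p$.

(ii) The segment $xv$ meets $W(x,y)$, so Lemma 5 applies. For the tangent, let $y$ tend to $x$. ∎

**Definition 7.** A *crossing* $(a,b,v,R,w)$ consists of an edge $a\to b$, a sample $v$, a radius $R\le f(v)$, and a point $w\in W(a,b)$ that reaches $v$ through $b$ and satisfies $|wv|<cR$. Its *demand* and *depth* are
$$N=\tfrac12|ab|+cR-|wv|,\qquad\sigma=R-|bv| .$$
The crossing is *long* if $|ab|>\sigma$.

The demand is the potential that $b$ will need if $v$ has potential $cR$. Since $|wv|\ge|wb|\ge|ab|/2$, we have $N\le cR$. Corollary 6(i) gives $[b,v]\subset B(v,R)$, so $0<\sigma\le f(b)$. For fixed $a,b,v,R$, the largest demand is attained: by Lemma 4, we may replace $w$ by the projection of $v$ to $H(a,b)$.

**Lemma 8.** *Consider a crossing, and write $\ell=|ab|$ and $|bv|=2R\sin\beta$. Then*
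$$N\le c\sigma+\tfrac14\max(0,\ell-\sigma),\qquad N\le2R\sin(30^\circ-\beta).$$
*The first bound remains true if $\sigma$ is replaced by a larger number.*

*Proof.* Take $R=1$, $t=|bv|$ and $\ell=2\sin\theta$. By Lemma 5, $\theta+2\beta<60^\circ$ and
$$N\le g(\ell):=c+\sin\theta-\sin(\theta+2\beta)=c-t\cos(\theta+\beta).$$
Fix $\beta$, and regard $g$ as a function of $\ell$ on the range $0\le\theta\le60^\circ-2\beta$. There
$$g'(\ell)=\tfrac12\Big(1-\frac{\cos(\theta+2\beta)}{\cos\theta}\Big)\in[0,\tfrac14].$$
If $\ell\le\sigma$, then $2\sin(\theta+\beta)\le\ell+t\le1$, so $g(\ell)\le c-ct=c\sigma$. If $\ell>\sigma$, integrate $g'$ from $\sigma$ to $\ell$. This proves the first bound, which increases with $\sigma$.

At the right end of the range, $g$ equals $\sin(60^\circ-2\beta)\le2\sin(30^\circ-\beta)$. This proves the second bound. ∎

A long crossing may demand more than $c\sigma$. The next two results show that this demand can be met, and that it does not spread past the edge $ab$.

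**Proposition 9.** *Every crossing satisfies $N\le f(x)$ for all $x\in[b,v]$.*

The idea is as follows. If $f(b)<N$, Lemma 8 forces $ab$ to be long compared with $f(b)$. The sampling condition then keeps the medial axis away from $[a,b]$, and it must also avoid $B(v,R)$. This leaves no room for a medial point at distance $f(b)$ from $b$. The proof is in Appendix A.1.

**Lemma 10.** *For a long crossing, no point $w'\in B(b,N)$ has $\operatorname{cl}(w')=a$.*

*Proof.* Put $\ell=|ab|$, $r=\min(\ell,f(b))\ge\sigma$ and $y=\ell/r\ge1$. Lemma 8 gives
$$N/r\le c+(y-1)/4 .$$
We also have $N\le r$. This follows from the last inequality if $r=\ell$, and from Proposition 9 otherwise.

If $w'$ existed, Corollary 6(i) for $B(b,r)$ would give $y<\sqrt2$ and $N/r>y\sqrt{1-y^2/4}$. The right side is concave in $y$. It equals $c$ at $y=1$, and it equals $1>c+(\sqrt2-1)/4$ at $y=\sqrt2$. So it is at least $c+(y-1)/4$, a contradiction. ∎

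### 3.3 Construction of the potential

**Proposition 11.** *Let $s\in S$ and $0<R\le f(s)$. There is a function $U=U_{s,R}\colon S\to[0,cR]$ with $U(s)=cR$ and the following properties.*

1. *$U\le f$.*
2. *For $0<\lambda\le cR$, the set $\{U\ge\lambda\}$ induces a connected subgraph of $P$.*
3. *Let $a\to b$, and suppose $w\in W(a,b)$ reaches $x\in S$ through $b$, with $|wx|<U(x)$. Then $U(x)-U(b)\le|wx|-|ab|/2$.*
4. *If $x\in S$, $|wx|<U(x)$ and $\operatorname{cl}(w)\in S$, then $\operatorname{cl}(w)\in B(s,R)$.*

*Proof.* Put $R_v=\max(0,R-|sv|)\le f(v)$, and consider all crossings of the form $(a,b,v,R_v,w)$. Define $U(x)$ as the maximum of $cR_x$ and the demands of the long ones that have $x\in[b,v]$.

All these demands are at most $cR$, so $U\le cR=U(s)$. Each of these crossings, long or not, satisfies
$$U(b)\ge N.\tag{2}$$
Indeed, if it is not long, then $N\le c(R_v-|bv|)\le cR_b$ by Lemma 8.

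Property (i) follows from Proposition 9. For (ii), the set $\{x\in C:cR_x\ge\lambda\}$ is connected by Lemma 2. Each arc $[b,v]$ with demand at least $\lambda$ meets this set at $v$.

If $U(x)=cR_x$, then (iii) is (2), and (iv) follows from Corollary 6(i).

Otherwise $U(x)$ is the demand $N$ of a long crossing $(a_0,b_0,v_0,R_{v_0},w_0)$ with $x\in J:=[b_0,v_0]$. Let $|wx|<N$, and follow the arc swept by $xw$, starting at $x$. It cannot pass $b_0$ and continue to $a_0$. If it did, some $w'$ on the segment would have $\operatorname{cl}(w')=a_0$ and $|w'b_0|\le|w'x|<N$, contrary to Lemma 10. Hence every swept sample either lies in $J$ or comes after $v_0$.

For (iii), if $b\in J$, then $U(b)\ge N=U(x)$, and the claim follows from $|wx|\ge|ab|/2$. Otherwise $v_0$ lies between $x$ and $b$, and
$$|wv_0|\le|wx|<N\le cR_{v_0}.$$
By Lemma 4(iv), $(a,b,v_0,R_{v_0},w)$ is a crossing. Its demand is at least $|ab|/2+N-|wx|$, so (2) gives the claim.

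For (iv), either $\operatorname{cl}(w)\in J$, or $v_0$ is swept and $|wv_0|<cR_{v_0}$. In both cases Corollary 6(i) gives $\operatorname{cl}(w)\in B(v_0,R_{v_0})\subset B(s,R)$. ∎

By Lemma 3 and finiteness, we can fix $\rho\in[\frac12,c)$ such that $|ab|<2\rho\operatorname{reach}[a,b]$ for all edges. Put $\tau=\rho/c<1$. For an edge $e=ab$, define
$$R_e=\frac{|ab|}{2\rho},\qquad T_e=\tau\max(U_{a,R_e},U_{b,R_e}).$$
The function $T_e$ takes its maximum value $|ab|/2$ at both $a$ and $b$. Let $\mu=\max_eT_e$. Then $\mu<f$, and $\mu(a),\mu(b)\ge|ab|/2$ for every edge $ab$.

Suppose $a\to b$ and $w\in W(a,b)$ reaches a sample $x\ne b$ through $b$. For a function $g$ on $S$, consider the inequality
$$g(x)-g(b)<|wx|-|ab|/2.\tag{3}$$
Its right side is positive by Lemma 2(ii). We record two cases in which it holds.

**(A)** It holds for $g=T_e$ when $|wx|\le T_e(x)$. To see this, apply Proposition 11(iii) to the function $U$ with $T_e(x)=\tau U(x)$, and use $\tau<1$.

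**(B)** It always holds for $g=\mu$. If $|wx|\le\mu(x)$, use (A), and otherwise use $\mu(b)\ge|ab|/2$. Consequently it also holds for $g=\min(\mu,K)$, for every constant $K$.

Since $P$ is a cycle, it takes two edges to disconnect it. We will therefore need two edges on which the potentials of the endpoints add up to exactly the length. We obtain the second one by lowering $\mu$ away from a longest edge $e^*=a^*b^*$. Write $T=T_{e^*}$.

**Lemma 12.** *There is a sample $y$ such that $\operatorname{cl}(w)\ne y$ whenever $x\in S$, $T(x)>0$ and $|wx|\le T(x)$. In particular, $T(y)=0$.*

*Proof.* Let $R=R_{e^*}$. By Proposition 11(iv), it suffices to find a sample outside $B(a^*,R)\cup B(b^*,R)$.

Put $k=|a^*b^*|/2=\rho R$ and $q=\sqrt{R^2-k^2}$. Both are at least $R/2$. The disc $D=H(a^*,b^*)\cap B(b^*,R)$ has radius $q$. It lies in $W(a^*,b^*)$ by Lemmas 3(ii) and 4.

Let $x\ne b^*$ be a sample in $B(b^*,R)$. Write $x-b^*=\alpha\mathbf e+Y$, where $\mathbf e$ is the unit vector from $a^*$ to $b^*$ and $Y\perp\mathbf e$. For $w\in D$, the segment $wx$ sweeps $a^*$ or $b^*$, so $|wx|\ge|wb^*|$. Let $w$ tend to the boundary of $D$ in the direction of $Y$, or in any direction if $Y=0$. We get $(k+\alpha)^2+(q-|Y|)^2\ge k^2+q^2$, that is,
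$$|xb^*|^2\ge2q|Y|-2k\alpha .$$
If $\alpha\le0$, the right side is at least $R\,|xb^*|$, which is impossible. So $\langle x-b^*,\mathbf e\rangle>0$. Symmetrically, $\langle x-a^*,\mathbf e\rangle<0$ for every sample $x\ne a^*$ in $B(a^*,R)$.

Thus the two balls contain disjoint sets of samples, and every pair between these sets other than $e^*$ is longer than $e^*$. If the two sets covered $S$, the cycle $P$ would have a second edge between them. This contradicts the choice of $e^*$. ∎

Now define
$$\nu=\max\big(T,\min(\mu,K)\big),$$
where $K\ge0$ is the least number for which $\nu(a)+\nu(b)\ge|ab|$ holds on all edges. It exists because $\nu=\mu$ for large $K$. Put
$$r(uv)=|uv|-\nu(u)-\nu(v).$$

**Proposition 13.**

1. *Every edge $e$ has $r(e)\le0$, with equality for at least two edges.*
2. *If $uv$ is not an edge and $r(uv)\le0$, then on one of the two paths of $P$ from $u$ to $v$, every edge $e$ has $r(e)<r(uv)$.*

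*Proof.* (i) Whatever the value of $K$, we have $\nu(a^*)=\nu(b^*)=|a^*b^*|/2$. So $r(e^*)=0$.

If $K=0$, then $\nu=T$. A neighbor $x$ of the sample $y$ in Lemma 12 would then have $T(x)\ge|xy|$, contradicting that lemma with $w=y$. So $K>0$. By minimality, some edge has $r=0$ and gets $r>0$ when $K$ is decreased. This edge is not $e^*$.

(ii) Since $\nu<f$, the segment $uv$ is clear. Orient $C$ so that it sweeps $[u,v]$. Let $a\to b$ be an edge on this arc, put $k=|ab|/2$, and take $w\in W(a,b)$ on the segment. Then
$$r(uv)-r(ab)=\big(|wv|-k-\nu(v)+\nu(b)\big)+\big(|wu|-k-\nu(u)+\nu(a)\big).$$
The first term is nonnegative if $v=b$. By symmetry, it suffices to prove that it is positive if $v\ne b$.

Suppose it is not, so that (3) fails for $g=\nu$ and $x=v$. Then $\nu(v)>\nu(b)$. By (B), $\nu(v)=T(v)$, and then (A) gives $|wv|>\nu(v)$. The failure of (3) now implies $\nu(b)<k$. Since $\mu(b)\ge k$, we get $K<k$.

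From $r(uv)\le0$ we obtain $\nu(u)>|wu|\ge k>K$, so $\nu(u)=T(u)$. Altogether,
$$\lambda:=\min(T(u),T(v))>\nu(b)\ge T(b).$$
The set $\{T\ge\lambda\}$ is connected in $P$, by Proposition 11(ii) and the adjacency of $a^*$ and $b^*$. It contains $u$ and $v$ but not $b$, so it contains all samples outside $[u,v]$.

As $T(y)=0$, the sample $y$ lies on $[u,v]$. Hence $y=\operatorname{cl}(w')$ for some $w'$ on the segment $uv$. But $|uv|\le T(u)+T(v)$, so $w'$ is within $T(u)$ of $u$ or within $T(v)$ of $v$. This contradicts Lemma 12. ∎

### 3.4 The polygon is the unique optimum

*Proof of Theorem 1.* By the degree constraints, we may use $\sum r(uv)\xi_{uv}$ as the objective. Let $\xi$ be feasible. For $t<0$, let $E_t$ be the set of pairs with $r\le t$, and let $\xi(E_t)$ be their total weight.

By Proposition 13(i), the components of the graph $(S,P\cap E_t)$ are paths on proper subsets of $S$. By Proposition 13(ii), each pair in $E_t$ lies within one component. Summing the subtour constraints of the components gives
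$$\xi(E_t)\le|P\cap E_t|.\tag{4}$$
Therefore
$$\sum r(uv)\xi_{uv}\ \ge\ -\int_{-\infty}^0\xi(E_t)\,dt\ \ge\ -\int_{-\infty}^0|P\cap E_t|\,dt\ =\ \sum_{e\in P}r(e).$$

Suppose $\xi$ is not the indicator vector of $P$. Its entries are at most $1$ and sum to $n$, so $\xi_{uv}>0$ for some non-edge $uv$. If $r(uv)>0$, the first inequality is strict. Otherwise, for all $t$ slightly below $r(uv)$, the pair $uv$ lies within a component but not in $E_t$. Then (4) is strict on an interval, and so is the second inequality. ∎

## 4 Counterexamples for $\rho=0.89$ and $\epsilon=0.535$

Put $\rho_1=3/\sqrt[3]4-1=0.8898\ldots$

**Theorem 14.** *For every $\rho>\rho_1$, there is a $\rho$-reach-sample of a closed curve in $\mathbb R^2$ for which $P$ is not a shortest tour. There is also a $0.535$-sample with this property.*

Placing the plane in $\mathbb R^d$ does not change $f$, so the theorem holds in all dimensions. The curve will contain a long wave with gaps in the sample. A shorter tour skips the gaps, closes the pieces between them into loops, and enters each loop from another part of the curve.

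Fix an acute angle $\omega$ with $\sin\omega>\rho_1$, so $\omega>60^\circ$. Also fix $L\ge0$ and $\delta>0$. Let $\Gamma$ be a periodic graph over the horizontal axis, made of unit circular arcs of angle $2\omega$ joined by tangent segments of length $2L$. The arcs alternate between crests and troughs, and each is symmetric about the vertical line through its *apex*. We call the joining segments *ramps*.

Above each crest apex draw an upward ray, and below each trough apex a downward ray, each starting at distance $\delta$ from the apex.

**Lemma 15.** *A point within distance $1$ of a ramp is strictly closer to $\Gamma$ than to the rays. A point at distance less than $1$ from $\Gamma$ has a unique closest point on $\Gamma$.*

This is where $\rho_1$ enters. The calculation is in Appendix A.2.

*Proof of Theorem 14.*

**The curve.** Select $m$ consecutive ramps. Restrict $\Gamma$ to an interval that extends $3$ units beyond them on both sides.

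Over the same interval, draw a smooth graph above $\Gamma$, which we call a *comb*. It runs $3$ units above the crest apexes, except for a narrow spike along each upward ray, whose tip is the start of the ray. Draw a similar comb below $\Gamma$. Place a vertical translate of these three graphs above them, at a fixed distance. Join the six graphs in serpentine order, using smooth arcs to their left and right, to form a simple closed curve $C$.

This curve is $C^1$ and piecewise $C^2$, so $f$ has a positive lower bound. By Lemma 15 and compactness, sufficiently narrow spikes give $f\ge1$ on all $2m$ selected ramps.

**The sample.** We leave a *gap* without samples around the midpoint of each selected ramp. The samples include the endpoints of the gaps, the apexes, the spike tips and the left ends of the combs. Outside the gaps, we add enough samples to satisfy the sampling condition.

Let $g$ be the distance between the two ends of a gap. Let $g'$ be the distance between the ends of successive gaps that face each other across an apex. In both cases we arrange $g'<g$.

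- For the reach-sample, choose $\rho_1<\sin\omega<L<\rho$, and let the gaps be the ramps. On a gap, $\operatorname{dist}(p,S)\le L<\rho$ and the reach is at least $1$. Here $g'=2\sin\omega<2L=g$.
- For the $0.535$-sample, choose $\omega=63^\circ$ and $L=0$, so that each ramp is a point $o$. Put $\alpha=15.5^\circ$ and $\epsilon_0=2\sin\alpha=0.5344\ldots$ The gap extends through the angle $2\alpha$ along both arcs at $o$. Then $g'=2\sin32^\circ<1.06<2\epsilon_0=g$. A point $p$ of the gap at angle $2\alpha'$ from $o$ satisfies
$$\operatorname{dist}(p,S)\le2\sin(\alpha-\alpha')\le\epsilon_0-|po|\cos\alpha\le\epsilon_0(1-|po|)\le\epsilon_0f(p).$$

**A shorter tour.** Delete the $2m$ gap edges from $P$. Close each of the $2(m-1)$ paths between successive gaps of a wave by a chord of length $g'$. Connect its apex to the adjacent spike tip by a doubled segment of length $\delta$.

Two other paths remain, each containing two combs. Their four endpoints form two vertical pairs, which we join. Finally, connect the left ends of the combs by doubled vertical segments. The segments added in this paragraph have total length at most a constant $A$ independent of $m$.

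We obtain a connected multigraph on $S$ with even degrees. Shortcutting an Euler circuit gives a tour of length at most
$$\operatorname{length}(P)-2mg+2(m-1)(g'+2\delta)+A .$$
Choose $2\delta<g-g'$, and then choose $m$ large. This tour is shorter than $P$. ∎

## 5 The exact threshold for the greedy tour

The *greedy heuristic* examines the pairs of samples in order of increasing length, breaking ties arbitrarily. It accepts a pair unless this creates a vertex of degree $3$ or a cycle on fewer than $n$ vertices. For fixed $d$, it runs in time $O(n^2\log n)$. The next result is a non-uniform counterpart of the reconstruction of arcs by minimum spanning trees [5].

**Theorem 16.** *The greedy heuristic outputs $P$ for every $1$-reach-sample. For every $\rho>1$, it fails on some $\rho$-reach-sample.*

*Proof.* Suppose $uv$ is the first non-edge accepted. Every edge examined before it was accepted. So each of $u$ and $v$ lies on an unexamined edge, of length at least $|uv|$. By Lemma 3(ii), $f(u),f(v)>|uv|/2$, and the segment $uv$ is clear. Say it sweeps $[u,v]$.

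For each edge $a\to b$ on this arc, take $w\in W(a,b)$ on the segment. Lemma 2(ii) gives
$$|uv|=|uw|+|wv|>|aw|+|wb|\ge|ab| .$$
So all these edges have already been accepted, and $uv$ closes a cycle. This cycle misses a sample because $uv$ is not an edge, a contradiction. Thus only edges are accepted, and then none of them is rejected.

For $\rho>1$, choose $1<L<\rho$. Join two parallel segments of length $4L$, at distance $2$, by unit semicircles. Then $f\equiv1$. Sample the semicircles densely, including their endpoints, and add the midpoints of the two segments. This is a $\rho$-reach-sample. The two midpoints are each other's unique nearest neighbors, so the heuristic joins them. ∎

With Theorem 1, this shows that the greedy heuristic computes the exact shortest tour of every $\frac{\sqrt3}2$-reach-sample. For $\rho_1<\rho\le1$, it still finds the curve although the shortest tour may not.

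## 6 Discussion

The main remaining question is the value of $\rho^*$ in $[\sqrt3/2,\ 3/\sqrt[3]4-1]$. Our potential never exceeds the local feature size. The counterexample needs more than a nearby medial point, since a distant part of the curve must come close to each apex. This suggests using potentials that exceed $f$ where no distant part can come close, but we have not carried that out. The interval for $\epsilon^*$ is wider, and a direct argument that avoids Lemma 3(i) might narrow it.

It would also be interesting to combine our potential with the treatment of corners in [1], to get explicit conditions for piecewise smooth curves in all dimensions.

## References

1. E. Althaus and K. Mehlhorn. Traveling salesman-based curve reconstruction in polynomial time. *SIAM J. Comput.* 31:27–66, 2001.
2. N. Amenta, M. Bern and D. Eppstein. The crust and the β-skeleton: combinatorial curve reconstruction. *Graphical Models and Image Processing* 60:125–135, 1998.
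3. H. B. Bjerkevik. Tighter bounds for reconstruction from ε-samples. *Proc. SoCG*, 2022. arXiv:2112.03656.
4. T. K. Dey and P. Kumar. A simple provable algorithm for curve reconstruction. *Proc. SODA*, 1999.
5. L. H. de Figueiredo and J. Gomes. Computational morphology of curves. *The Visual Computer* 11, 1994.
6. J. Giesen. Curve reconstruction, the traveling salesman problem and Menger's theorem on length. *Proc. SoCG*, 207–216, 1999.
7. M. Held and R. M. Karp. The traveling-salesman problem and minimum spanning trees. *Operations Research* 18:1138–1162, 1970.
8. D. Marin, S. Ohrhallinger and M. Wimmer. SIGDT: 2D curve reconstruction. *Computer Graphics Forum* 41(7):25–36, 2022.
9. D. Marin, F. Maggioli, S. Melzi, S. Ohrhallinger and M. Wimmer. Reconstructing curves from sparse samples on Riemannian manifolds. *Computer Graphics Forum* 43(5), 2024.
10. S. Ohrhallinger, S. A. Mitchell and M. Wimmer. Curve reconstruction with many fewer samples. *Computer Graphics Forum* 35(5):167–176, 2016.
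11. S. Ohrhallinger, J. Peethambaran, A. D. Parakkat, T. K. Dey and R. Muthuganapathy. 2D points curve reconstruction survey and benchmark. *Computer Graphics Forum* 40(2), 2021.

## Appendix A: Technical proofs

### A.1 Proof of Proposition 9

We must show that $f\ge N$ on $[b,v]$. Scale so that $R=1$, and write $\ell=|ab|$ and $t=|bv|=2\sin\beta$. We have $f(v)\ge1>N$, so we may assume $b\ne v$. By Lemma 8,
$$N\le2\sin(30^\circ-\beta).\tag{5}$$

**The endpoint $b$.** Suppose $F:=f(b)<N$. Recall that $F\ge\sigma$. If $\ell\le3F/2$, Lemma 8 would give $N\le(c+\frac18)F<F$. So $\ell>3F/2$, and Lemma 3(ii) gives
$$\operatorname{reach}[a,b]>\ell/\sqrt3>cF .$$

Walk from $b$ towards $a$ until the first point $x$ with $|xb|=F/2$. By (5),
$$t+F/2<2\sin\beta+\sin(30^\circ-\beta)\le1,$$
because the middle expression increases to $1$ on $[0^\circ,30^\circ]$. Thus $[x,b]$ lies in $B(v,1)$, as does $[b,v]$. Corollary 6(ii) gives $\angle xbv>150^\circ$.

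Choose $z$ in the closure of $M$ with $|zb|=F$. Since $|zx|\ge f(x)>cF$, the law of cosines gives $\angle zbx>60^\circ$. The three angles between three vectors sum to at most $360^\circ$, so $\angle zbv<150^\circ$. Hence
$$1\le|zv|^2<F^2+t^2+\sqrt3\,Ft=(F+ct)^2+t^2/4 .$$
It follows that $F>\cos\beta-\sqrt3\sin\beta=2\sin(30^\circ-\beta)\ge N$, a contradiction.

**An interior minimum.** Suppose the minimum $F$ of $f$ on $[b,v]$ is attained at an interior point $x$. Choose $z$ in the closure of $M$ with $|zx|=F$. Every $p\in[b,v]$ has $|zp|\ge f(p)\ge F$, so $z-x$ is normal to $C$ at $x$.

Put $s=|xv|$. By Lemma 2, $s\le t$. By Corollary 6(ii), the component of $v-x$ normal to $C$ at $x$ has length at most $s^2/2$. Therefore
$$1\le|zv|^2\le F^2+s^2+Fs^2,$$
which gives $F\ge1-s^2$. Finally, (5) yields
$$F\ge1-t^2=4\sin(30^\circ-\beta)\sin(30^\circ+\beta)\ge N.\qquad∎$$

### A.2 Proof of Lemma 15

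The curvature of $\Gamma$ is at most $1$. So the sine of its slope angle is a $1$-Lipschitz function of the horizontal coordinate. Comparing slopes with those of a unit circle shows that $\Gamma$ avoids both open unit discs tangent to it at any point. This proves the claim about unique closest points.

Let $y=(y_1,y_2)$ be within distance $1$ of a ramp. By symmetry, we need only consider upward rays. We may also assume that the ramp descends to the right from $v=(\sin\omega,\cos\omega)$, on a crest centered at the origin.

The rays above the other crests have horizontal distance at least $3\sin\omega>2$ from the ramp. They are therefore farther from $y$ than $\Gamma$ is. It remains to consider the ray above $(0,1)$. If $y_2\le1$, the apex $(0,1)$ is strictly closer to $y$ than this ray. So assume $y_2>1$. We prove that $\operatorname{dist}(y,\Gamma)<y_1$.

Let $p$ be the point of the ramp closest to $y$. If $p\ne v$, then $y-p$ has a nonnegative component in the direction $(\cos\omega,-\sin\omega)$. Hence
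$$y_1\ge p_1+(y_2-p_2)\tan\omega>\sin\omega+(1-\cos\omega)\tan\omega=\tan\omega>1,$$
and we are done.

If $p=v$, write $y=r(\sin(\omega-\varphi),\cos(\omega-\varphi))$. Then $\varphi\ge0$ and $1<r\le2\cos\varphi$, so $\varphi<60^\circ<\omega$. The point $y/r$ lies on the crest, so $\operatorname{dist}(y,\Gamma)\le r-1$. By the concavity of $\log\sin$,
$$r-y_1\le2\cos\varphi\,\big(1-\sin(\omega-\varphi)\big)=4\sin(90^\circ-\varphi)\sin^2\frac{90^\circ-\omega+\varphi}2\le4s^3,$$
where $s=\sin(60^\circ-\omega/3)>\frac12$.

The triple angle formula gives $\sin\omega=3s-4s^3$. This expression decreases for $s\ge\frac12$ and equals $\rho_1$ at $s=4^{-1/3}$. Since $\sin\omega>\rho_1$, we get $4s^3<1$. Thus $r-1<y_1$. ∎
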